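\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
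\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\pD}{{}^p\!D}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Alb}{Alb}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\title[Obstruction classes on arbitrary surfaces]{Obstruction Classes for Moduli Spaces of Sheaves on Arbitrary Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Mattei and Meinsma described the Brauer group of a moduli space of sheaves on a complex K3 surface as an extension of the Brauer group of the surface by the group generated by the obstruction class. We extend their theorem to every smooth projective surface over every field of characteristic zero, for sheaves of positive rank with large second Chern class and for sheaves on sufficiently ample integral curves. In this generality the quotient is the Brauer group of a Hilbert scheme of points. We compute the order of the obstruction class, and so decide when the moduli space is fine. For K3 surfaces we cover all the Mukai vectors of the original theorem.
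\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $S$ be a smooth, projective, geometrically connected surface over a field $k$ of characteristic zero, with a polarisation $H$. A triple $v=(r,L,c_2)$ with $L\in\Pic(S)$ determines a moduli space $M_H(v)$ of geometrically Gieseker stable sheaves of rank $r$, determinant $L$ and second Chern number $c_2$. We write $\chi$ for the Euler characteristic of these sheaves.

Universal sheaves exist \'etale locally on $M_H(v)$. Their failure to glue is measured by the \emph{obstruction class} $\alpha\in\Br(M_H(v))$, which vanishes exactly when the moduli space is fine. For complex K3 surfaces, C\u ald\u araru \cite{Cal02} computed $\alpha$ when the moduli space is a surface, and Mattei and Meinsma treated all higher dimensions.

\begin{theorem}[{\cite[Theorem 1.2]{MM24}}]\label{thm:MM}
Let $S$ be a complex K3 surface. Assume that the Mukai vector of $v$ is primitive of positive square, that $H$ is generic, and that $M=M_H(v)$ is non-empty. Then there is an exact sequence
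\begin{equation}\label{eq:MM}
0\to\langle\alpha\rangle\to\Br(M)\to\Br(S)\to0,
\end{equation}
and $\alpha$ has order $\gcd(r,\chi,L\cdot D\mid D\in\NS(S))$, the divisibility of the Mukai vector.
\end{theorem}

Their proof uses the Hodge theory of hyperk\"ahler manifolds, and deforms $S$ until $M$ becomes fine. Neither tool is available for a general surface. The purpose of this paper is to find and prove the correct statement for all $S$ and $k$.

Both the quotient in \eqref{eq:MM} and the divisibility have to be modified. Let $I(S)$ be the greatest common divisor of the degrees of the closed points of $S$. Choose any $d\geq2$ with $d\equiv c_2\pmod{I(S)}$; if $S$ has a rational point, $d=2$ will do. For the Hilbert scheme of $d$ points we have
\begin{equation}\label{eq:num}
\Num(S^{[d]}_{\bar k})=\Num(S_{\bar k})\oplus\NS(\Alb S_{\bar k})\oplus\Z\cdot\det\cO^{[d]},
\end{equation}
see \S\ref{sec:standard}. Let $N_d(S)\subset\Num(S_{\bar k})$ be the projection of $\Pic(S^{[d]})$ to the first summand. It contains the image of $\Pic(S)$, and it equals $\Num(S)$ if $k=\bar k$. We put
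\[
\dv(v):=\gcd\bigl(r,\ \chi,\ L\cdot D\mid D\in N_d(S)\bigr).
\]

\begin{theorem}[See Theorem \ref{thm:main}]\label{thm:intro}
Suppose that we are in one of the following cases.
\begin{itemize}
\item[(a)] We have $r\geq1$, the number $c_2$ is sufficiently large in terms of $S,H,r,L$, and $M=M_H(v)$.
\item[(b)] We have $r=0$ and $L=L_0\otimes H^m$, with $m$ sufficiently large in terms of $S,H,L_0$. The number $c_2$ is arbitrary, and $M\subset M_H(v)$ is the smooth locus of the compactified Picard scheme of the family of integral curves in $|L|$.
\item[(c)] The surface $S$ is a K3 surface, $v$ and $H$ satisfy the hypotheses of Theorem \ref{thm:MM} over $\bar k$, and $M=M_H(v)$.
\end{itemize}
Then there is an exact sequence
\begin{equation}\label{eq:main}
0\to\langle\alpha\rangle\to\Br(M)\to\Br(S^{[d]})\to0,
\end{equation}
and the order of $\alpha$ is $\dv(v)$.
\end{theorem}

Theorem \ref{thm:MM} is case (c) with $k=\CC$. In cases (a) and (b), $v$ need not be primitive and $H$ need not be generic. We do not make the bounds effective. The hypothesis on $c_2$ cannot be omitted, even if $M$ is smooth and projective of large dimension (Example \ref{ex:ruled}).

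Let us compare Theorem \ref{thm:intro} with other work. Obstruction classes of twisted Jacobians on K3 surfaces are studied in \cite{BH25,HS26}, and those of two-dimensional moduli spaces on K3 surfaces over non-closed fields in \cite{FHV21}. Criteria for the existence of a universal sheaf on rational surfaces go back to \cite{LP79,Yos98}. For Brauer groups of moduli of bundles on curves, of Hilbert and Quot schemes, and of the Jacobian of the universal smooth plane curve, see \cite{BBGN07}, \cite{PP19} and \cite{HP26}, respectively. On an arbitrary complex surface, J.~Li \cite{Li97} computed the first two Betti numbers for $r=2$ and $c_2\gg0$.

The proof of Theorem \ref{thm:intro} compares the moduli stack $\cM$ with $S^{[d]}\times B\Gm$. We connect the two by morphisms over $k$ which induce isomorphisms on integral homology in degrees at most two. Most of the work lies in case (a), where we must show that no new homology appears as $c_2$ grows. Here we take from Li the idea of applying a Lefschetz theorem to the determinant line bundle, and from O'Grady \cite{OG96} the use of elementary modifications along a curve.

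\subsection*{Applications}
Firstly, $M$ is fine if and only if $\dv(v)=1$. Otherwise no non-empty open subset of $M$ carries a universal sheaf (Corollary \ref{cor:fine}).

Secondly, over $\CC$ the quotient in \eqref{eq:main} is explicit.

\begin{corollary}[See Corollary \ref{cor:complex}]
Let $k=\CC$, and write $H_1(S,\Z)\simeq\Z^{2q}\oplus\Gamma$ with $\Gamma$ finite. In the cases of Theorem \ref{thm:intro},
\[
\Br(M)/\langle\alpha\rangle\simeq\Br(S)\oplus\Br(\Alb S)\oplus\Gamma^{2q}\oplus{\textstyle\bigwedge^2}\Gamma.
\]
Thus \eqref{eq:MM} is exact if and only if $H_1(S,\Z)$ is finite cyclic or isomorphic to $\Z^2$.
\end{corollary}

Lastly, Theorem \ref{thm:MM} holds over $k$, with $\Pic(S)$ in place of $\NS(S)$, for every K3 surface with a rational point (Corollary \ref{cor:point}). Examples \ref{ex:real} and \ref{ex:conic} show that, without a rational point, both $S^{[d]}$ and $N_d(S)$ are needed in Theorem \ref{thm:intro}.

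\section{Brauer groups and Hilbert schemes}
Until the proof of Theorem \ref{thm:main}, we assume $k\subset\CC$. We fix a smooth very ample curve $C$ whose class is a multiple of $H$. A \emph{stack} is the quotient of a quasi-projective scheme by a linearised action of a linear algebraic group. We write $H_i(\cX)$ for the integral homology of $\cX_\CC$, and $\Br(\cX)$ for the torsion subgroup of $H^2_{\text{\'et}}(\cX,\Gm)$.

\subsection{Brauer groups}
\begin{definition}
A morphism of stacks is a \emph{$2$-equivalence} if it induces isomorphisms on $H_i$ for $i\leq2$, or equivalently on $H^i(-,\Q/\Z)$ of the complex points for $i\le2$.
\end{definition}

General position gives two examples. One is the inclusion of the complement of a closed subset of codimension at least two in a smooth stack. The other is the projection from an open subset of a vector bundle whose complement has codimension at least two in every fibre.

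\begin{lemma}\label{lem:equiv}
Let $f\colon\cX\to\cY$ be a $2$-equivalence over $k$. Assume that $\Pic(\cY_\CC)_\Q\to\Pic(\cX_\CC)_\Q$ is surjective; this is automatic if both stacks are smooth. Then $\Br(\cY)\simeq\Br(\cX)$, and $\Pic(\cY)$ and $\Pic(\cX)$ have the same image in $\Hom(H_2(\cX),\Z)$.
\end{lemma}
\begin{proof}
By the comparison theorem and the Hochschild--Serre spectral sequence, $f$ induces isomorphisms on $H^2_{\text{\'et}}(-,\mu_N)$ over $k$ for all $N$. The Kummer sequence identifies $\Br$ with the cokernel of $\Pic_\Q\to H^2_{\text{\'et}}(-,\Q/\Z(1))$. Surjectivity on $\Pic_\Q$ descends from $\CC$ to $\bar k$ by specialisation, and then to $k$ by taking norms. So $f^*$ is bijective on $\Br$, and hence on $\Pic/N=\ker(H^2_{\text{\'et}}(-,\mu_N)\to\Br)$. The quotient of the two images in $\Hom(H_2(\cX),\Z)$ is therefore divisible. It is also finitely generated, so it vanishes.

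Now let both stacks be smooth. After passing to open subsets of vector bundles, we may assume that they are complex varieties $X,Y$, and that $f$ extends to smooth compactifications $\bar X,\bar Y$. The map $f^*$ is an isomorphism of rational mixed Hodge structures on $H^1$ and $H^2$. Hodge classes in $W_2H^2(Y)$ lift to Hodge classes on $\bar Y$, so they are algebraic. It remains to treat line bundles on $X$ with rationally trivial first Chern class. A power of such a bundle comes from $\Pic^0(\bar X)$. Since $H^1(\bar X)=W_1H^1(X)$, and likewise for $Y$, the map $\Pic^0(\bar Y)\to\Pic^0(\bar X)$ is an isogeny.
\end{proof}

The stack $\cM$ of stable sheaves is a $\Gm$-gerbe over its moduli space $M$, with torsion class $\alpha$. The \emph{weight} of a line bundle on $\cM$ is the character by which scalars act on it. A line bundle of weight $j$ is the same as a trivialisation of $j\alpha$. We will use the following theorem of Shin.

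\begin{theorem}[\cite{Shi21}]\label{thm:shin}
Let $\cM\to M$ be a $\Gm$-gerbe over a connected scheme, with torsion class $\alpha$. Then pullback induces an isomorphism $\Br(M)/\langle\alpha\rangle\simeq\Br(\cM)$.
\end{theorem}

\subsection{Standard families}\label{sec:standard}
Let $\cX$ be a geometrically connected stack, and let $\cE$ be a perfect complex on $S\times\cX$ with $\det\cE\simeq L\boxtimes\cA$. Put $h=c_1(\cA)$ and $\lambda=c_1(\det R\pr_{\cX*}\cE)$. Slant product with $c_2(\cE)$ defines maps
\[
\gamma_i\colon H_i(\cX)\to H^{4-i}(S_\CC,\Z)=H_i(S).
\]
The map $\gamma_1$ classifies a map $\cX_\CC\to K(H_1(S),1)$, which induces $\nu\colon H_2(\cX)\to\bigwedge^2H_1(S)$.

\begin{definition}
The pair $(\cX,\cE)$ is \emph{standard} if $\gamma_1$ and
\[
\Phi=(\gamma_2,\nu,h,\lambda)\colon H_2(\cX)\to H_2(S)\oplus{\textstyle\bigwedge^2}H_1(S)\oplus\Z^2
\]
are bijective. A moduli stack is standard if it is so with its universal sheaf.
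\end{definition}

These maps are natural in $\cX$ and depend only on the K-theory class of $\cE$. Put $\cH_d=S^{[d]}\times B\Gm$. Let $\cI$ be the universal ideal sheaf and $\cW$ the line bundle of weight one on $B\Gm$. For $L'\in\Pic(S)$, the family $\cI\otimes L'\otimes\cW$ identifies $\cH_d$ with the stack of torsion-free sheaves of rank one, determinant $L'$ and second Chern number $d$.

\begin{lemma}\label{lem:hilb}
Let $d\geq2$, and let $\cE$ be a perfect complex on $S\times\cH_d$ with $\cA=\cW$. Suppose that its class on $S\times S^{[d]}$ is $[\cI\otimes L']$ plus a class pulled back from $S$. Then $(\cH_d,\cE)$ is standard.
\end{lemma}
\begin{proof}
The fibres of the Hilbert--Chow morphism $S^{[d]}\to S^{(d)}$ are products of punctual Hilbert schemes. The punctual Hilbert scheme of length $l\geq2$ is homotopy equivalent to the Hilbert scheme of a ball, and it has an affine paving with a single cell of dimension one \cite{ES87}. Its second homology is thus generated by the class of an exceptional line, that is, a general fibre of the exceptional divisor, because $\det\cO^{[l]}$ has degree $-1$ on such a line. The Leray spectral sequence gives
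\[
H_1(\cH_d)\simeq H_1(S^{(d)}),\qquad H_2(\cH_d)\simeq H_2(S^{(d)})\oplus\Z^2.
\]
The group $H_i(S^{(d)})$ is a direct summand of $H_i(S^{(\infty)})$ by \cite{Dol62}, and $S^{(\infty)}\simeq\prod_{i\geq1}K(H_i(S),i)$ by \cite{DT58}. So the sources of $\gamma_1$ and $\Phi$ are abstractly direct summands of their targets. These groups are finitely generated, so it suffices to prove surjectivity.

On $S\times S^{[d]}$, the class $c_2(\cE)$ is that of the universal subscheme plus a class from $S$, and $h=0$. Moving one point while fixing the others shows that $\gamma_1$ and $\gamma_2$ are surjective. Moving two points along disjoint loops $a,b$ gives a torus with $\gamma_2=0$ and $\nu=\pm a\wedge b$. An exceptional line has $\gamma_2=\nu=0$ and $\lambda=\pm1$. Finally, $h=1$ on a generator of $H_2(B\Gm)$.
\end{proof}

Taking $\cE=\cI\otimes\cW$, we obtain
\begin{equation}\label{eq:H2}
H_2(S^{[d]})\simeq H_2(S)\oplus{\textstyle\bigwedge^2}H_1(S)\oplus\Z.
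\end{equation}
The dual decomposition respects Hodge structures, since it is given by algebraic correspondences and cup products. Taking Hodge classes yields \eqref{eq:num}; compare \cite{Fog73}.

\begin{lemma}\label{lem:d}
For $d\geq2$, the subgroup $N_d(S)$ and the isomorphism class of $\Br(S^{[d]})$ depend only on $d$ modulo $I(S)$.
\end{lemma}
\begin{proof}
If $d'-d$ is a large multiple of $I(S)$, there is a subscheme $Z_0\subset S$ of degree $d'-d$ over $k$. The open subset $(S\setminus Z_0)^{[d]}\subset S^{[d]}$ has complement of codimension two, and it maps to $S^{[d']}$ by adding $Z_0$. This map is compatible with \eqref{eq:H2}, and it is a $2$-equivalence by Lemma \ref{lem:hilb}. Now apply Lemma \ref{lem:equiv}.
\end{proof}

The following version of the Serre construction relates any family to a Hilbert scheme.

\begin{lemma}\label{lem:serre}
Let $\cE$ be a flat family of torsion-free sheaves of rank $r\geq2$, determinant $L$ and fixed $c_2$ over a stack $\cX$. For $m\gg0$ there are an open substack $\cV$ of a vector bundle over $\cX$, a morphism $g\colon\cV\to\cH_d$ with $d\geq2$, and an exact sequence
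\[
0\to\cO(-mC)^{r-1}\to\cE_\cV\to g^*(\cI\otimes L'\otimes\cW)\to0,\qquad L'=L((r-1)mC),
\]
such that $\cV\to\cX$ is a $2$-equivalence.
\end{lemma}
\begin{proof}
In the vector bundle with fibres $H^0(E(mC))^{r-1}$, let $\cV$ be the locus where $\cO(-mC)^{r-1}\to E$ is injective with torsion-free cokernel. The cokernel defines $g$, and $d$ grows quadratically with $m$. A map which drops rank at only finitely many points lies in $\cV$, because its cokernel has projective dimension at most one.

Given $E$, choose three curves in $|C|$ which have no common point and avoid the singularities of $E$. A map which drops rank along a curve does so at two distinct points of their union. For $m\gg0$, dropping rank at two given points has codimension four. So the complement of $\cV$ has codimension at least two in each fibre.
\end{proof}

\subsection{Vanishing theorems}
We say that a complex scheme $X$ has \emph{virtual dimension at least $\delta$} if it is locally cut out by some number $t$ of equations in a smooth variety of dimension at least $\delta+t$. Let $\Lambda$ be a field. We use the following properties of the perverse t-structure \cite[\S\S4.1--4.2]{BBD82}; the functors are derived.
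\begin{itemize}
\item[(V1)] If $X$ has virtual dimension at least $\delta$, then $\Lambda_X\in\pD^{\geq\delta}$.
\item[(V2)] If $f$ is affine, then $f_!$ preserves $\pD^{\geq\delta}$. If $f$ is any morphism with fibres of dimension at most $b$, then $f_*\pD^{\geq\delta}\subset\pD^{\geq\delta-b}$.
\item[(V3)] If $K\in\pD^{\geq\delta}$ and $Z\subset X$ is closed, then $H^i_Z(X,K)=0$ for $i<\delta-\dim Z$.
\item[(V4)] If $X$ has virtual dimension at least $\delta$ and is proper over an affine scheme, with fibres of dimension at most $b$, then $H^i_c(X,\Lambda)=0$ for $i<\delta-b$.
\end{itemize}
Here (V4) follows from (V1) and (V2), while (V1) and (V3) extend to stacks by means of smooth charts. The bounds do not depend on $\Lambda$, so the resulting vanishing statements also hold with integer coefficients. For a locally closed subset $U$, we write $\Z_U$ for the constant sheaf on $U$ extended by zero.

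\section{Moduli spaces with large second Chern class}\label{sec:large}
In this section $k=\CC$. We fix $r\geq2$ and $L$, let $n=c_2$ vary, and prove that the moduli stack is standard for $n\gg0$. Slopes are taken with respect to $C$, and $\mu=L\cdot C/r$. The letters $c$ and $\epsilon$ denote positive constants which do not depend on $n$.

\subsection{Dimension estimates}
For $a\geq\mu$, let $\cT^a_n$ be the stack of torsion-free sheaves with invariants $(r,L,n)$ and $\mu_{\max}\leq a$. For $e\geq0$, call $E$ \emph{$e$-stable} if every torsion-free quotient $Q$ with $0<\rk Q<r$ has $\mu(Q)>\mu(E)+e$. Up to normalisation, this notion is the one in \cite{OG96}. Both conditions are open and depend only on $E^{\vee\vee}$.

Let $\cM_n^e$ be the stack of $e$-stable sheaves. Its moduli space $M_n^e$ is open in the projective Gieseker moduli space $\bar M_n$. By deformation theory, the stable locus of $\bar M_n$ has virtual dimension at least
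\[
\delta_n=2rn-(r-1)L^2-(r^2-1)\chi(\cO_S),
\]
and $\cT_n^a$ has virtual dimension at least $\delta_n-1$.

\begin{theorem}[{\cite{GL96,OG96}, see \cite[\S\S9.3--9.4]{HL10}}]\label{thm:OG}
For $n\gg0$, the scheme $\bar M_n$ is irreducible of dimension $\delta_n$. The codimension of the singular set of its stable locus tends to infinity with $n$.
\end{theorem}

The next estimate is a variant of one in \cite{OG96}.

\begin{lemma}\label{lem:dim}
Fix $a$ and $e$. Both $\cT_n^a\setminus\cM_n^e$ and $\bar M_n\setminus M_n^e$ have dimension at most $\delta_n-\epsilon n+c$. Consequently, for $n\gg0$, the inclusion of $\cM_n^e$ in any larger open substack of $\cT_n^a$ is a $2$-equivalence.
\end{lemma}
\begin{proof}
A sheaf which is not $e$-stable is an extension $0\to E_1\to E\to E_2\to0$ of torsion-free sheaves of positive ranks $r_i$, whose Harder--Narasimhan slopes lie in an interval independent of $n$. By the Le Potier--Simpson estimate \cite[\S3.3]{HL10}, all $\hom(E_i,E_j)$ and $\ext^2(E_i,E_j)$ are bounded. So these extensions are parametrised by varieties of dimension at most
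\[
\ext^1(E_1,E_1)+\ext^1(E_2,E_2)+\ext^1(E_2,E_1)\leq\delta_n+\chi(E_1,E_2)+c.
\]
Put $\Delta(F)=2\rk(F)c_2(F)-(\rk F-1)c_1(F)^2$, $\Delta_i=\Delta(E_i)$ and $\xi=c_1(E_2)/r_2-c_1(E_1)/r_1$. Then
\begin{align*}
\frac{\Delta(E)}r&=\frac{\Delta_1}{r_1}+\frac{\Delta_2}{r_2}-\frac{r_1r_2}{r}\xi^2,\\
\frac{\chi(E_1,E_2)}{r_1r_2}&=\frac{\xi^2-\xi\cdot K_S}2+\chi(\cO_S)-\frac{\Delta_1}{2r_1^2}-\frac{\Delta_2}{2r_2^2}.
\end{align*}
Since $\chi(E_i,E_i)\leq c$, we have $\Delta_i\geq-c$. Since $\xi\cdot C$ is bounded, the Hodge index theorem gives $|\xi\cdot K_S|\leq-\xi^2/2+c$. It follows that $\chi(E_1,E_2)\leq-\epsilon n+c$. The last assertion follows from (V1) and (V3).
\end{proof}

\subsection{Sheaves with bounded restriction to a curve}
Let $\cU$ be an open substack of finite type in the stack of vector bundles on $C$ of rank $r$ and degree $L\cdot C$. Choose $e_0$ such that $\mu_{\max}(F)\leq\mu+e_0$ for all $F\in\cU$. Let $U_n\subset M_n^0$ be the open subset where $E|_C\in\cU$.

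\begin{proposition}\label{prop:bounded}
For fixed $e\geq e_0$ and $i$, we have $H^i(M_n^e,\Z_{U_n})=0$ for $n\gg0$.
\end{proposition}

We first prove a lemma on the formal neighbourhood of $C$.

\begin{lemma}\label{lem:formal}
Work over an algebraically closed extension of $\CC$. Let $(F_j)_{j\geq1}$ be a compatible system of vector bundles on the curves $jC$, with $F_1\in\cU$. Let $E\in\cM_n^{e_0}$, and let $(\psi_j\colon E\to F_j)$ be a non-zero compatible system of maps. Then $\psi_1\colon E|_C\to F_1$ is generically an isomorphism.
\end{lemma}
\begin{proof}
Let $\eta$ be the generic point of $C$, let $\hat K$ be the fraction field of $\hat\cO_{S,\eta}$, and put $\hat F=\varprojlim F_{j,\eta}$. The image of $E$ in the constant sheaf $\hat F\otimes\hat K$ is a torsion-free quotient $Q$, through which all $\psi_j$ factor. Its $\hat K$-span has some dimension $w$ with $1\leq w\leq\rk Q$. Intersecting this span with $\hat F$ and reducing modulo the maximal ideal defines a subbundle $W\subset F_1$ of rank $w$. Let $W_0\subset W$ be the image of $\psi_1$, of rank $w_0$.

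Filter $H^0(Q(lC))$ by the order of vanishing in $\hat F$. Taking leading terms gives
\[
h^0(Q(lC))\leq h^0(C,W_0(lC))+\sum_{j<l}h^0(C,W(jC)).
\]
By Riemann--Roch and adjunction, for $l\gg0$ this reads
\begin{multline*}
\tfrac12\rk Q\,(C^2l^2-K_S\cdot C\,l)+(c_1(Q)\cdot C)\,l\\
\leq\tfrac12w\,(C^2l^2-K_S\cdot C\,l)+\bigl(\deg W-(w-w_0)C^2\bigr)l+O(1).
\end{multline*}
Hence $\rk Q=w$ and $c_1(Q)\cdot C\leq\deg W-(w-w_0)C^2$. In particular $\mu(Q)\leq\mu+e_0$, which forces $Q=E$ and $W=F_1$. Since $\deg F_1=L\cdot C$, the same inequality gives $w_0=r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
\emph{Step 1: framed sheaves.} Choose $m\ge1$ with $\Hom(F,F(-jC))=0$ for all $F\in\cU$ and $j\geq m$. Let $\cU_j$ be the stack of vector bundles on $jC$ whose restriction $F$ to $C$ lies in $\cU$. For $j\geq m$, the morphism $\cU_{j+1}\to\cU_j$ is a torsor under the vector bundle with fibres $H^1(C,\cE nd(F)(-jC))$. In particular, it is affine.

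Write $\cU_m=[Q/\mathrm{GL}_N]$, with $Q$ open in a Quot scheme. By Jouanolou's lemma \cite{Jou73}, there is a bundle of affine spaces $T_m\to Q$ with $T_m$ affine. Then $T_j=T_m\times_{\cU_m}\cU_j$ is affine for all $j\geq m$.

Let $X$ parametrise sheaves $E\in\cM_n^e$ together with a point of $T_m$ and an isomorphism from $E|_{mC}$ to the corresponding bundle. It has compatible maps to all $T_j$. The projection $\pi\colon X\to M_n^e$ is affine: \'etale locally on $M_n^e\times T_m$, the space $X$ is the quotient of an affine Isom scheme by a free action of $\Gm$.

Moreover, $X$ is a bundle of affine spaces over a $\mathrm{PGL}_N$-torsor over $U_n\cap M_n^e$. So the sheaves $R^t\pi_!\Lambda$ are sums of copies of $\Lambda_{U_n}$, and the first non-zero one occurs in a degree independent of $n$. By considering the lowest non-zero term of the Leray spectral sequence, it suffices to prove that
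\begin{equation}\label{eq:goal}
H^i(M_n^e,\pi_!\Lambda)=0\qquad\text{for }i<\epsilon n-c
\end{equation}
for every field $\Lambda$, with constants independent of $\Lambda$.

\emph{Step 2: the morphism $X\to M_n^e\times\Spec\Gamma(X,\cO_X)$ is integral.} It is affine, so we check the valuative criterion for universal closedness. Let $R\supset\CC$ be a valuation ring with algebraically closed fraction field $K$. Consider a $K$-point of $X$ at which all global functions take values in $R$, and whose image in $M_n^e$ extends over $R$. As $R$ is strictly henselian, this extension is given by a flat family $\cE$ over $R$, with $e$-stable closed fibre $E$. The $K$-points of the affine schemes $T_j$ also extend. This gives compatible bundles $\cF_j$ on $jC_R$, with closed fibres $F_j$, and compatible isomorphisms $\psi_j\colon\cE_K|_{jC}\to\cF_{j,K}$. We must show that $\psi_m$, up to a scalar, is an isomorphism over $R$.

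Present $\cE$ by sums of very negative line bundles. This exhibits $\Hom(\cE,\cF_j)$, after any base change, as the kernel of a map of finite free $R$-modules. So there is $a_j\in K^*$, unique up to $R^*$, such that $a_j\psi_j$ is defined over $R$ and is non-zero on the closed fibre. We have $a_{j+1}/a_j\in R$. If this ratio is not a unit, then $a_{j+1}\psi_{j+1}$ reduces to a non-zero map $E\to F_1(-jC)$, which is impossible for large $j$. After rescaling, we may therefore assume that the system $(\psi_j)$ is defined over $R$ and non-zero on the closed fibre.

The map $\psi_1\colon\cE|_C\to\cF_1$ is injective by flatness. By Lemma \ref{lem:formal}, the support of its cokernel is finite over $R$. The cokernel is thus a finitely presented torsion $R$-module $\bigoplus R/t_i$. Put $t=\prod t_i$, and choose $x\in C(\CC)$ away from the support. Consider the line bundle
\[
\theta=\det R\Gamma(C,E|_C)^{-r}\otimes(\det E)_x^{\chi(E|_C)}
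\]
on $M_n^e$. By a theorem of Le Potier and Li \cite[\S8.2]{HL10}, some positive power $\theta^b$ is globally generated. The same formula defines a line bundle $\theta$ on $T_m$, and the two agree on $X$.

Choose $s\in H^0(M_n^e,\theta^b)$ and $\tau\in H^0(T_m,\theta^{-b})$ which do not vanish at the closed point of $\Spec R$. The map $\psi_1$ identifies the lattice $\theta_\cE$ with $t^{-r}\theta_{\cF_1}$. So the value of the global function $s\tau$ at our $K$-point is a unit times $t^{-rb}$. This value lies in $R$, hence $t$ is a unit. Thus $\psi_1$ is an isomorphism, and so is $\psi_m$.

\emph{Step 3: conclusion.} Since $\pi$ is of finite type, Step 2 gives an affine scheme $A$ of finite type and a morphism $f\colon X\to A$ such that $X\to M_n^e\times A$ is finite. Choose $j$, depending on $n$, such that
\[
H^1(S,\cH om(E^{\vee\vee},E'^{\vee\vee})(-jC))=0\qquad\text{for all }E,E'\in M_n^e,
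\]
and add functions to $A$ so that $X\to T_j$ factors through $f$. For $E,E'\in U_n\cap M_n^e$, an isomorphism $E|_{jC}\simeq E'|_{jC}$ extends to a map of double duals, whose determinant is a non-zero constant. So $E^{\vee\vee}$ is constant on the fibres of $f$. The length $l$ of $E^{\vee\vee}/E$ is at most $n+c$ by Bogomolov's inequality, and the Quot scheme of length $l$ quotients has dimension $(r+1)l$ \cite[Theorem 6.A.1]{HL10}. Hence the fibres of $f$ have dimension at most $(r+1)n+c$.

Consider the quasi-finite map $g=(\pi,f)\colon X\to\bar M_n\times A$, and put $\mathcal K=\pr_{1!}g_*\Lambda$. The scheme $X$ has virtual dimension at least $\delta_n$, and $\pr_1$ is affine. So $\mathcal K\in\pD^{\geq\delta_n}$ by (V1) and (V2). Since $g$ is finite over $M_n^e\times A$, the restriction of $\mathcal K$ to $M_n^e$ is $\pi_!\Lambda$. Since $\bar M_n$ is proper,
\[
H^i(\bar M_n,\mathcal K)=H^i_c(\bar M_n\times A,g_*\Lambda)=H^i_c(A,f_*\Lambda).
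\]
By (V2), this group vanishes for $i<\delta_n-(r+1)n-c$, a bound which grows like $(r-1)n$. Now (V3) and Lemma \ref{lem:dim} give \eqref{eq:goal}.
\end{proof}

\subsection{Locally free loci}
Modifications along $C$ do not preserve $e$-stability, so we let $e$ vary. Consider systems of abelian groups $V_n^e$ with transition maps $V_n^e\to V_n^{e'}$ for $e'\geq e$. Call such a system \emph{null} if for every $e$ there is $e'$ such that $V_n^e\to V_n^{e'}$ is zero for $n\gg0$. Null systems are closed under subobjects, quotients and extensions. Call a sequence of locally closed subsets $G_n\subset M_n^0$ \emph{negligible} if $H^i(M_n^e,\Z_{G_n})$ is null for every $i$. By universal coefficients, the same then holds for any fixed coefficient group. Proposition \ref{prop:bounded} shows that $U_n$ is negligible.

\begin{proposition}\label{prop:curve}
The locus $G_n\subset M_n^0$ of sheaves which are locally free along $C$ is negligible.
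\end{proposition}
\begin{proof}
Suppose not, and let $i$ be minimal such that $H^i(M_n^e,\Z_{G_n})$ is not null. Let $B$ be a line bundle on $C$ whose degree is large in terms of $i$. Let $M_n'^e$ be the moduli space of $e$-stable sheaves with determinant $L(C)$ and numerical class $[E]+[B(C)]$.

Let $\bar Y$ parametrise inclusions $E\subset E'\subset E(C)$ with $E\in M_n^0$ and $E'\in M_n'^0$, with projections $p_1$ and $p_2$. If one of the two sheaves in such a chain is $(e+C^2)$-stable, then the other is $e$-stable. Hence, for $e\geq C^2$, the maps $p_1$ and $p_2$ are proper over $M_n^e$ and $M_n'^e$, being locally relative Quot schemes. Moreover, the systems of open sets $p_1^{-1}M_n^e$ and $p_2^{-1}M_n'^e$ are interleaved. Let $Y\subset\bar Y$ be the locally closed subset where $E\in G_n$ and $E'/E\simeq B(C)$.

The fibre of $Y$ over $E\in G_n\cap M_n^e$ is the projective space of lines in $\Hom(B,E|_C)$. So $R^tp_{1*}\Z_Y$ vanishes for odd $t$, and $R^{2j}p_{1*}\Z_Y$ is the constant sheaf on $\{E\in G_n\mid\hom(B,E|_C)>j\}$. The bundles $F$ with $\hom(B,F)\leq j$ form an open substack of finite type. By Proposition \ref{prop:bounded}, the cohomology of each $R^{2j}p_{1*}\Z_Y$ therefore agrees with that of $\Z_{G_n}$ up to null systems. The Leray spectral sequence and the minimality of $i$ show that $H^i(p_1^{-1}M_n^e,\Z_Y)$ is not null.

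We get a contradiction by showing that $R^tp_{2*}\Z_Y=0$ on $M_n'^e$ for $t\leq i$. Fix $E'\in M_n'^e$, and put $W=\cH om(E'|_C,B(C))$. This is a vector bundle of rank $r$ on $C$, of degree at least $r\deg B-L\cdot C$. The fibre of $Y$ over $E'$ is $\Omega/\CC^*$, where $\Omega\subset H^0(W)$ is the set of nowhere vanishing sections $\psi\colon E'\to B(C)$ whose kernel is locally free along $C$.

The kernel is locally free at $x\in C$ if and only if
\[
\Tor_1^S(\psi,\CC_x)\colon\Tor_1^S(E',\CC_x)\to\Tor_1^S(B(C),\CC_x)\simeq\CC
\]
is injective. This is automatic where $E'$ is locally free. At each of the finitely many other points, it is either impossible or the non-vanishing of a linear form in $\psi$.

By Riemann--Roch and the choice of $B$, there is a line subbundle $W'\subset W$ with $h^0(W')\geq i+2$. Consider the map $\Omega\to H^0(W/W')$. The fibre over $0$ is empty, because every section of $W'$ has a zero. A non-zero section of $W/W'$ has finitely many zeros, and each imposes the non-vanishing of one affine-linear function on its lifts. So every non-empty fibre is the complement of finitely many hyperplanes in an affine space of dimension $h^0(W')$. By (V4), $H^t_c(\Omega)=0$ for $t\leq i+1$. Hence $H^t_c(\Omega/\CC^*)=0$ for $t\leq i$, as required.
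\end{proof}

Fix a point $o\in C$, and put $C^\circ=C\setminus\{o\}$.

\begin{lemma}\label{lem:quot}
Let $E'$ be a torsion-free sheaf of rank $r$ which is locally free along $C$. Let $Q_l$ be the variety of subsheaves $E\subset E'$ with $E'/E$ of length $l$ and with support contained in $C^\circ$. Then $H^i_c(Q_l,\Z)=0$ for $i<l$.
\end{lemma}
\begin{proof}
For $j\geq0$, put $E_j=E'\cap E(jC)$, and let $V_j$ be its image in $E'|_C$, of colength $t_j$. The exact sequences
\[
0\to E_{j+1}(-C)\to E_j\to V_j\to0
\]
show that $\sum t_j=l$, and that the kernel of $E_{j+1}|_C\to V_{j+1}$ has length $t_{j+1}$. Given $E_{j+1}$ and $V_j$, the choice of $E_j$ is the choice of a lift of $V_j\subset V_{j+1}$ to $E_{j+1}|_C$. These lifts form an affine space of dimension $rt_{j+1}$.

Thus the stratum of $Q_l$ with given $(t_j)$ is a tower of affine bundles, of total rank $r(l-t_0)$, over the variety of flags $V_0\subset V_1\subset\dots\subset E'|_C$ with quotients supported on $C^\circ$. This variety is smooth of dimension $rt_0$. It is proper over the affine variety $\prod_j(C^\circ)^{(t_j-t_{j+1})}$, with fibres of dimension $(r-1)t_0$. By (V4), the stratum has $H^i_c=0$ for $i<t_0+2r(l-t_0)$, and this bound is at least $l$.
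\end{proof}

\begin{proposition}\label{prop:point}
The locus of sheaves in $M_n^0$ which are locally free at $o$ is negligible.
\end{proposition}
\begin{proof}
Consider the space of inclusions $E\subset E'$ with $E\in M_n^0$ and $E'/E$ of length $l$, with support contained in $C$. It is proper over both $M_n^0$ and $M_{n-l}^0$, and $E$ is $e$-stable if and only if $E'$ is. Let $Y_l$ be the open subset where $E'\in G_{n-l}$ and the support avoids $o$. It maps homeomorphically onto the set $G_{n,l}$ of sheaves which are locally free at $o$ and for which $E^{\vee\vee}/E$ has length $l$ along $C$. These sets stratify the locus in question. Writing $p\colon Y_l\to M_{n-l}^0$ for the second projection, we get
\begin{equation}\label{eq:strata}
H^i(M_n^e,\Z_{G_{n,l}})=H^i(M_{n-l}^e,Rp_!\Z).
\end{equation}
By Lemma \ref{lem:quot}, this vanishes for $l>i$. So it suffices to show that \eqref{eq:strata} is null for each fixed $l$.

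Factor $p$ through the proper map $\sigma\colon Y_l\to G_{n-l}\times(C^\circ)^{(l)}$. Locally on the target, a trivialisation of the universal sheaf near the support identifies $\sigma$ with the product of $G_{n-l}$ and the corresponding map for $\cO_S^r$. A change of trivialisation acts on each fibre through a connected group, hence trivially on its cohomology. So each $R^t\sigma_*\Z$ is the pullback of a constructible sheaf on $(C^\circ)^{(l)}$ which does not depend on $n$. It follows that $Rp_!\Z$ is an iterated extension of finitely many shifts of constant sheaves on $G_{n-l}$, with shifts and stalks independent of $n$. We conclude by Proposition \ref{prop:curve}.
\end{proof}

\subsection{Homology in low degrees}
Let $\cY_n$ denote either $\cT_n^a$ or $\cM_n^e$. Let $\cP$ be the stack of sheaves $E\in\cY_n$ with a surjection $E\to\CC_o$. Forgetting the surjection and taking its kernel define maps
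\[
\cY_n\xleftarrow{\ u\ }\cP\xrightarrow{\ u'\ }\cY_{n+1}.
\]
After dividing by positive real scalars, $u$ becomes a proper map whose fibres are spheres of dimension at least $2r-1\geq3$. So $u$ is a $2$-equivalence. For $i\leq2$ we obtain maps $\Sigma=u'_*u_*^{-1}\colon H_i(\cY_n)\to H_i(\cY_{n+1})$, which commute with the inclusions $\cM_n^e\subset\cT_n^a$.

\begin{lemma}\label{lem:onto}
For $i\leq2$ and $n\gg0$, the map $\Sigma\colon H_i(\cM_n^0)\to H_i(\cM_{n+1}^0)$ is surjective.
\end{lemma}
\begin{proof}
Let $\beta\colon\cM_{n+1}^0\to M_{n+1}^0$ be the gerbe. The map $\beta u'$ is proper, and its fibre over $E'$ is $\PP^{s-1}$, where $s=\ext^1(\CC_o,E')$. Define $\mathcal K$ by the triangle
\[
\mathcal K\to R\beta_*(\Q/\Z)\to R(\beta u')_*(\Q/\Z).
\]
On stalks, the second map is the restriction from $\PP^\infty$ to $\PP^{s-1}$. So the cohomology sheaves of $\mathcal K$ in degrees $0,1,2$ are
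\[
(\Q/\Z)_{\{s=0\}},\qquad0,\qquad(\Q/\Z)_{\{s\leq1\}}.
\]
The set $\{s=0\}$ is negligible by Proposition \ref{prop:point}. For $n\gg0$, the third sheaf has no non-zero sections on $M_{n+1}^e$. Indeed, this space is connected by Theorem \ref{thm:OG}, and it contains kernels of surjections $E\to\CC_o^2$, which have $s\geq2$.

Hence $H^i(M_{n+1}^e,\mathcal K)$ is null for $i\leq2$, and so is the kernel of $u'^*$ on $H^i(\cM_{n+1}^e,\Q/\Z)$. By Lemma \ref{lem:dim}, each transition map of this last system is injective for $n\gg0$. So the kernel vanishes for $e=0$ and $n\gg0$. This is dual to the assertion.
\end{proof}

\begin{theorem}\label{thm:large}
The stack $\cM_n^0$ is standard for $n\gg0$.
\end{theorem}
\begin{proof}
Fix $n_0$ from which on Lemma \ref{lem:onto} holds. Apply Lemma \ref{lem:serre} to $\cM_{n_0}^0$, obtaining $m$, $d$ and $L'$. For a large enough $a$, the families $\cO(-mC)^{r-1}\oplus(\cI\otimes L'\otimes\cW)$ define morphisms
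\[
\iota_j\colon\cH_{d+j}\to\cT_{n_0+j}^a\qquad(j\geq0).
\]
Let $i\leq2$. Scaling the extension class in Lemma \ref{lem:serre} to zero is a homotopy inside $\cT_{n_0}^a$. It shows that the image of $H_i(\cM_{n_0}^0)$ in $H_i(\cT_{n_0}^a)$ lies in the image of $\iota_{0*}$.

We claim that $\Sigma$ maps the image of $\iota_{j*}$ into that of $\iota_{j+1*}$. Let $\cP'$ be the stack of sheaves in $\cH_{d+j}$ with a surjection onto $\CC_o$. It maps to $\cP$ compatibly with $\iota_j$ and $\iota_{j+1}$, so it suffices to show that $H_i(\cP')\to H_i(\cH_{d+j})$ is surjective. The open subset $(S\setminus\{o\})^{[d+j]}\subset\cP'$ accounts for $H_i(S^{[d+j]})$. For a reduced $Z$ containing $o$, the quotients $I_Z\to\CC_o$ form a projective line in $\cP'$, which maps to a generator of $H_2(B\Gm)$. This proves the claim.

For $j\gg0$, the composition
\[
H_i(\cM_{n_0}^0)\xrightarrow{\Sigma^j}H_i(\cM_{n_0+j}^0)\xrightarrow{\ \sim\ }H_i(\cT_{n_0+j}^a)
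\]
is surjective by Lemmas \ref{lem:onto} and \ref{lem:dim}. Hence $\iota_{j*}$ is surjective. By Lemma \ref{lem:hilb}, the maps $\gamma_1\circ\iota_{j*}$ and $\Phi\circ\iota_{j*}$ are bijective. So $\cT_{n_0+j}^a$ is standard, and therefore so is $\cM_{n_0+j}^0$.
\end{proof}

\section{K3 surfaces and compactified Picard schemes}
We keep $k=\CC$, and treat the other two cases of Theorem \ref{thm:intro}. In both, $\cM\to M$ denotes the moduli stack.

\subsection{K3 surfaces}
Here the required statement is a reformulation of known results.

\begin{proposition}\label{prop:K3}
In case {\rm(c)}, the stack $\cM$ is standard.
\end{proposition}
\begin{proof}
For $u\in K^0_{\rm top}(S)$, put $\Theta(u)=c_1(\pr_{\cM!}(\cE\otimes u))\in H^2(\cM,\Z)$. Its degree on a fibre $B\Gm$ is $\chi(E\otimes u)$, which takes all integer values because the Mukai vector is primitive. By \cite{OG97,Yos01}, $M$ is simply connected and $\Theta$ maps $\{u\mid\chi(E\otimes u)=0\}$ isomorphically onto $H^2(M,\Z)$. So $\Theta$ is bijective.

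The group $H_2(M)$ is torsion-free by \cite{Mar07}. The fibration $B\Gm\to\cM\to M$ now shows that $H_1(\cM)=0$ and that $H_2(\cM)$ is free of rank $24$. By Riemann--Roch, $\Theta$ sends $\cO_S$ to $\lambda$ and a point to $h$. It sends a topological line bundle with first Chern class $D$ to $\lambda-D\circ\gamma_2$ modulo $\Z h$. Thus the transpose of $\Phi$ is a surjection of free groups of rank $24$, and $\Phi$ is bijective.
\end{proof}

\subsection{Compactified Picard schemes}
The argument below compares relative Hilbert schemes of different lengths. Hartlieb and Pi use a similar comparison for smooth plane curves \cite{HP26}.

\begin{proposition}\label{prop:zero}
In case {\rm(b)}, the stack $\cM$ is standard.
\end{proposition}
\begin{proof}
Let $|L|_1$ be the set of integral curves which are smooth or have a single node. Its complement in $|L|$ has codimension at least two for $m\gg0$. Indeed, a general pencil is a Lefschetz pencil. A reducible member $\Gamma_1+\Gamma_2$ would have $\Gamma_1\cdot\Gamma_2=1$ and $\Gamma_i^2=L\cdot\Gamma_i-1\geq2$, contradicting the Hodge index theorem.

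Over $|L|_1$ the family of curves is versal at each node, so its relative Hilbert schemes and compactified Picard schemes are smooth \cite{She12}. The compactified Jacobians of the integral curves in $|L|$ all have the same dimension \cite{AIK77}. It therefore suffices to show that the part $\cJ\subset\cM$ lying over $|L|_1$ is standard.

Choose $j$ and $d$ with $5\leq d<5+L\cdot C$ such that our sheaves have the same degree as $I_{Z/\Gamma}(jC)$, for $Z\subset\Gamma$ of length $d$. Since $\dim|L|$ grows quadratically in $m$, we may assume $d\leq\dim|L|-2$. The relative Hilbert scheme $\cC^{[d]}\subset S^{[d]}\times|L|$ is cut out by $d$ equations. Its fibres over $|L|$ have dimension $d$, because a punctual Hilbert scheme of length $l$ has dimension $l-1$. Let $\cC_1^{[d]}$ be its part over $|L|_1$; the complement has codimension at least two.

\emph{The map $\cC_1^{[d]}\to\cJ$ given by $I_{Z/\Gamma}(jC)$ is a $2$-equivalence.} By proper base change and the Leray spectral sequence, we may check this over each $\Gamma\in|L|_1$. Adding a smooth point $x$ embeds $\Gamma^{[l]}$ in $\Gamma^{[l+1]}$, with complement $(\Gamma\setminus\{x\})^{[l+1]}$. This complement has virtual dimension at least $l+1$. It is proper over an affine symmetric product, with fibres of dimension at most one. By (V4), the embedding is a $2$-equivalence for $l\geq5$. It is compatible with tensoring by $\cO_\Gamma(-x)$, so we may assume that $d$ is very large. Then $\Gamma^{[d]}$ is the complement of the zero section in a vector bundle of large rank over the fibre of $\cJ$, and the claim follows.

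Let $U\subset S^{[d]}$ be the set of subschemes which impose independent conditions on $|L|$, and let $\cC^{[d]}_U$ be its preimage.

\emph{The complement of $\cC_U^{[d]}$ has codimension at least two in $\cC^{[d]}$.} For nodal $\Gamma\in|L|_1$, it meets the irreducible variety $\Gamma^{[d]}$ in a proper closed subset. Let $\Gamma$ be smooth. Then $d-1$ general points $x_i$ lie on a general hyperplane section of $\Gamma\subset\PP^{\dim|L|-1}$, which is reduced and in linearly general position. So the curve $x_1+\dots+x_{d-1}+\Gamma\subset\Gamma^{[d]}$ lies in $U$. It is an intersection of ample divisors, hence it meets every divisor of $\Gamma^{[d]}$. Thus $\Gamma^{[d]}\setminus U$ has codimension at least two, which proves the claim.

The fibres of $\cC^{[d]}\to S^{[d]}$ have dimension at least $\dim|L|-d$, so $S^{[d]}\setminus U$ also has codimension at least two. Moreover, $\cC_U^{[d]}$ is a projective subbundle of $U\times|L|$ with fibres of dimension at least two. Let $|L|\to B\Gm$ be given by $\cO(1)$. We have shown that both maps
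\[
\cJ\leftarrow\cC_1^{[d]}\cap\cC_U^{[d]}\to\cH_d
\]
are $2$-equivalences. On the middle term, the universal sheaf has class $[\cI(jC)]-[L^{-1}(jC)\otimes\cW^{-1}]$. We conclude by Lemma \ref{lem:hilb}.
\end{proof}

\section{The obstruction class}
\subsection{The exact sequence}
We return to a subfield $k\subset\CC$, and choose $d\geq2$ with $d\equiv c_2\pmod{I(S)}$.

\begin{proposition}\label{prop:criterion}
Let $M\subset M_H(v)$ be a smooth open subscheme, parametrising sheaves of dimension at least one, whose moduli stack $\cM$ is standard. Then there is an exact sequence \eqref{eq:main}, and $\alpha$ has order $\dv(v)$.
\end{proposition}
\begin{proof}
We first replace the universal sheaf $\cE$ by a torsion-free family of rank at least two. If $r=1$, add $\cO_S$. If $r=0$, take $m,s\gg0$ and pass to the vector bundle over $\cM$ with fibres
\[
\Ext^1(E,\cO(mC)^s)=H^0(\cE xt^1(E,\cO_S)(mC))^s.
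\]
An extension is torsion-free as soon as the $s$ sections generate at one chosen point of each component of the support. This fails only in codimension at least two in each fibre. We restrict to the locus of torsion-free extensions.

Now Lemma \ref{lem:serre} gives morphisms of smooth stacks over $k$
\[
\cM\leftarrow\cV\xrightarrow{\ g\ }\cH_{d'},
\]
the first of which is a $2$-equivalence. On $S\times\cV$ we have
\[
[\cE]=g^*\bigl([\cI\otimes L'\otimes\cW]+F\bigr),
\]
where $F$ is an integral combination of powers of $\cO(C)$. In particular, $d'-c_2$ is a sum of intersection numbers of divisors defined over $k$, hence a multiple of $I(S)$. By Lemma \ref{lem:d} we may assume $d=d'$. Since $\cV$ is standard, Lemma \ref{lem:hilb} shows that $g$ is a $2$-equivalence. Theorem \ref{thm:shin} and Lemma \ref{lem:equiv} now give
\[
\Br(M)/\langle\alpha\rangle\simeq\Br(\cM)\simeq\Br(\cV)\simeq\Br(\cH_d)\simeq\Br(S^{[d]}).
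\]

The order of $\alpha$ is the greatest common divisor of the weights of the line bundles on $\cM$. Let $z\in H_2(\cM)$ be the class of the family $E\boxtimes\cO(1)$ over $\PP^1_\CC$. The weight of a line bundle is its degree on $z$. The mixed K\"unneth component of $c_2(E\boxtimes\cO(1))$ is $(r-1)c_1(L)\otimes c_1(\cO(1))$, and $\nu$ vanishes on spheres. Hence
\[
\Phi(z)=\bigl((r-1)L,\ 0,\ r,\ \chi\bigr).
\]
By Lemma \ref{lem:equiv}, $\Pic(\cM)$ and $\Pic(\cH_d)$ have the same image $\Pi$ in $\Hom(H_2(\cM),\Z)$. As $h,\lambda\in\Pi$, we have $\Pi=\Z h\oplus\Z\lambda\oplus\Pi_0$, where $\Pi_0$ consists of the elements of $\Pi$ of the form $D\circ\gamma_2+\omega\circ\nu$. These are the classes of those line bundles on $S^{[d]}$ whose last component in \eqref{eq:num} vanishes. Since $\det\cO^{[d]}$ is defined over $k$, the classes $D$ which occur form exactly $N_d(S)$. So the group of weights is generated by $r$, $\chi$ and the numbers $(r-1)L\cdot D$ for $D\in N_d(S)$. It equals $\dv(v)\Z$.
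\end{proof}

\begin{theorem}\label{thm:main}
Let $k$ be any field of characteristic zero. In each case of Theorem \ref{thm:intro} there is an exact sequence
\[
0\to\langle\alpha\rangle\to\Br(M)\to\Br(S^{[d]})\to0,
\]
and $\alpha$ has order $\dv(v)$.
\end{theorem}
\begin{proof}
Suppose first that $k\subset\CC$. Cases (b) and (c) follow from Propositions \ref{prop:zero}, \ref{prop:K3} and \ref{prop:criterion}. In case (a) with $r=1$ we have $\cM=\cH_{c_2}$, which is standard by Lemma \ref{lem:hilb}.

Consider case (a) with $r\geq2$. The stack $\cM$ is standard by Theorem \ref{thm:large} and Lemma \ref{lem:dim}. By Theorem \ref{thm:OG}, $M$ is a local complete intersection whose singular set has large codimension. By (V1) and (V3), the inclusions of the smooth loci $M^{\rm sm}\subset M$ and $\cM^{\rm sm}\subset\cM$ are $2$-equivalences. Line bundles extend from $M^{\rm sm}_\CC$ to $M_\CC$, because complete intersection local rings of dimension at least four are parafactorial \cite[XI, 3.13]{SGA2}. So $\Br(M)=\Br(M^{\rm sm})$ by Lemma \ref{lem:equiv}, and we apply Proposition \ref{prop:criterion} to $M^{\rm sm}$.

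In general, choose a finitely generated subfield $k_0\subset k$ over which all data are defined and over which $I(S)$ has its final value. Fix an embedding $k_0\subset\CC$; it extends to every finitely generated extension of $k_0$. The morphisms used above can be chosen over $k_0$, so they give compatible exact sequences over all these extensions. The theorem follows, since $\Br$ and $\Pic$ commute with filtered unions of ground fields.
\end{proof}

\subsection{Consequences}
Throughout this subsection, $M$ is as in Theorem \ref{thm:intro}.

\begin{corollary}\label{cor:fine}
The following are equivalent:
\begin{itemize}
\item[i)] $M$ is fine.
\item[ii)] Some non-empty open subset of $M$ carries a universal sheaf.
\item[iii)] We have $\dv(v)=1$.
\end{itemize}
\end{corollary}
\begin{proof}
The group $\Br(M)=\Br(M^{\rm sm})$ injects into the Brauer group of the function field of $M$. Now apply Theorem \ref{thm:main}.
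\end{proof}

\begin{corollary}\label{cor:complex}
Let $k=\CC$ and $H_1(S)\simeq\Z^{2q}\oplus\Gamma$, with $\Gamma$ finite. Then
\[
\Br(M)/\langle\alpha\rangle\simeq\Br(S)\oplus\Br(\Alb S)\oplus\Gamma^{2q}\oplus{\textstyle\bigwedge^2}\Gamma.
\]
The last three summands vanish if and only if $H_1(S)$ is finite cyclic or isomorphic to $\Z^2$.
\end{corollary}
\begin{proof}
The group $\Br(S^{[d]})$ is the quotient of $\Hom(H_2(S^{[d]}),\Q/\Z)$ by the rational Hodge classes. In \eqref{eq:H2}, the first summand contributes $\Br(S)$ and the last contributes nothing. The middle one is $\bigwedge^2\Z^{2q}\oplus\Gamma^{2q}\oplus\bigwedge^2\Gamma$, and it contributes the remaining terms. Finally, $\Br(\Alb S)=0$ if and only if $q\leq1$, and $\bigwedge^2\Gamma=0$ if and only if $\Gamma$ is cyclic.
\end{proof}

\begin{corollary}\label{cor:point}
Suppose that $S$ has a rational point and that $\pi_1^{\rm ab}(S_{\bar k})$ is finite cyclic. Then there is an exact sequence
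\[
0\to\langle\alpha\rangle\to\Br(M)\to\Br(S)\to0,
\]
and $\alpha$ has order $\gcd(r,\chi,L\cdot D\mid D\in\Pic(S))$.
\end{corollary}
\begin{proof}
As before, we may assume $k\subset\CC$. Take $d=2$ and $o\in S(k)$. The subschemes containing $o$ form a copy of the blow-up $\tilde S$ of $S$ at $o$. Since $\bigwedge^2H_1(S)=0$, the proof of Lemma \ref{lem:hilb} shows that $\tilde S\to S^{[2]}$ is a $2$-equivalence. Hence $\Br(S^{[2]})\simeq\Br(\tilde S)\simeq\Br(S)$. As $\Alb S=0$, the first projection in \eqref{eq:num} is restriction to $S\setminus\{o\}\subset\tilde S$. So $N_2(S)$ is the image of $\Pic(S)$.
\end{proof}

\subsection{Counterexamples to simpler statements}
\begin{example}\label{ex:ruled}
The condition on $c_2$ in case (a) is necessary. Let $\Gamma$ be a complex curve of genus $g\geq2$, let $S=\Gamma\times\PP^1$, and let $L$ be the pullback of a line bundle of degree one on $\Gamma$. Take $v=(2,L,0)$ and a polarisation with $L\cdot H$ odd. The stable sheaves have discriminant zero, so they are projectively flat bundles. They are therefore exactly the pullbacks of stable bundles on $\Gamma$. Thus $M$ is smooth, projective and rational of dimension $3g-3$, and $\Br(M)=0$. But $\Br(S^{[2]})$ contains $\Br(\Alb S)\neq0$.
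\end{example}

In the last two examples, $k=\R$ and $Q$ is the conic without real points.

\begin{example}\label{ex:real}
The Hilbert scheme cannot be replaced by $S$, even for K3 surfaces. Let $S\subset Q\times\PP^1\times\PP^1$ be a smooth anticanonical divisor, and let $M=S^{[2]}$, so that $\alpha=0$. The group $\Br(\R)$ injects into $\Br(M)$, since $M$ has real points. It maps to zero in $\Br(S)$, since $S$ maps to $Q$. So there is no sequence \eqref{eq:MM} which is compatible with constant classes.
\end{example}

\begin{example}\label{ex:conic}
The group $N_d(S)$ cannot be replaced by $\Pic(S)$. Let $S=Q\times\PP^1$, $r=4$ and $L=\pr_2^*\cO(2)$, and take a large $c_2\equiv2\pmod4$. Then $\chi=6-c_2$, and $\gcd(r,\chi,L\cdot D\mid D\in\Pic(S))=4$. On the other hand, we may take $d=2$, and $Q^{(2)}\simeq\PP^2_\R$. Pulling back $\cO(1)$ to $S^{[2]}$ shows that $N_2(S)=\Num(S_\CC)$. Hence $\alpha$ has order $2$.
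\end{example}

\begin{thebibliography}{BBGN07}
\bibitem[AIK77]{AIK77} A. Altman, A. Iarrobino and S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in: Real and complex singularities (Oslo, 1976), 1977.
\bibitem[BBGN07]{BBGN07} V. Balaji, I. Biswas, O. Gabber and D. S. Nagaraj, \emph{Brauer obstruction for a universal vector bundle}, C. R. Math. Acad. Sci. Paris 345 (2007).
\bibitem[BBD82]{BBD82} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BH25]{BH25} A. Bottini and D. Huybrechts, \emph{Derived categories of Fano varieties of lines}, arXiv:2501.03534.
\bibitem[Cal02]{Cal02} A. C\u ald\u araru, \emph{Nonfine moduli spaces of sheaves on K3 surfaces}, Int. Math. Res. Not. (2002).
\bibitem[Dol62]{Dol62} A. Dold, \emph{Decomposition theorems for $S(n)$-complexes}, Ann. of Math. 75 (1962).
\bibitem[DT58]{DT58} A. Dold and R. Thom, \emph{Quasifaserungen und unendliche symmetrische Produkte}, Ann. of Math. 67 (1958).
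\bibitem[ES87]{ES87} G. Ellingsrud and S. A. Str{\o}mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. 87 (1987).
\bibitem[Fog73]{Fog73} J. Fogarty, \emph{Algebraic families on an algebraic surface II}, Amer. J. Math. 95 (1973).
\bibitem[FHV21]{FHV21} S. Frei, B. Hassett and A. V\'arilly-Alvarado, \emph{Reduction of Brauer classes on K3 surfaces, rationality and derived equivalence}, arXiv:2111.08668.
\bibitem[GL96]{GL96} D. Gieseker and J. Li, \emph{Moduli of high rank vector bundles over surfaces}, J. Amer. Math. Soc. 9 (1996).
\bibitem[HP26]{HP26} M. Hartlieb and W. Pi, \emph{Brauer groups of smooth loci in linear systems and torsors over Jacobians of plane curves}, arXiv:2606.11842.
\bibitem[HS26]{HS26} M. Hartlieb and S. Shah, \emph{Twisted Arinkin transforms and derived categories of moduli spaces on Kuznetsov components}, arXiv:2603.11350.
\bibitem[HL10]{HL10} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
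\bibitem[Jou73]{Jou73} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en K-th\'eorie alg\'ebrique}, in: Lecture Notes in Math. 341, Springer, 1973.
\bibitem[LP79]{LP79} J. Le Potier, \emph{Fibr\'es stables de rang 2 sur $\PP_2(\CC)$}, Math. Ann. 241 (1979).
\bibitem[Li97]{Li97} J. Li, \emph{The first two Betti numbers of the moduli spaces of vector bundles on surfaces}, Comm. Anal. Geom. 5 (1997).
\bibitem[Mar07]{Mar07} E. Markman, \emph{Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces}, Adv. Math. 208 (2007).
\bibitem[MM24]{MM24} D. Mattei and R. Meinsma, \emph{Obstruction classes for moduli spaces of sheaves and Lagrangian fibrations}, arXiv:2404.16652.
\bibitem[OG96]{OG96} K. O'Grady, \emph{Moduli of vector bundles on projective surfaces: some basic results}, Invent. Math. 123 (1996).
\bibitem[OG97]{OG97} K. O'Grady, \emph{The weight-two Hodge structure of moduli spaces of sheaves on a K3 surface}, J. Algebraic Geom. 6 (1997).
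\bibitem[PP19]{PP19} A. J. Parameswaran and Y. Pandey, \emph{Brauer group of punctual Quot scheme of points on a smooth projective surface}, arXiv:1911.02866.
\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.
\bibitem[She12]{She12} V. Shende, \emph{Hilbert schemes of points on a locally planar curve and the Severi strata of its versal deformation}, Compos. Math. 148 (2012).
\bibitem[Shi21]{Shi21} M. Shin, \emph{The cohomological Brauer group of a torsion $\Gm$-gerbe}, Int. Math. Res. Not. (2021).
\bibitem[Yos98]{Yos98} K. Yoshioka, \emph{A note on the universal family of moduli of stable sheaves}, J. Reine Angew. Math. 496 (1998).
\bibitem[Yos01]{Yos01} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).
\end{thebibliography}
\end{document}
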